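\documentclass[12pt,letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem*{problemA}{Problem A}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\T{\mathbb{T}}
\newcommand\E{\mathbb{E}}
\newcommand\I{\mathcal{I}}
\newcommand\one{\mathbf{1}}
\newcommand\wh{\widehat}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title[Extremality of the Fourier transform]{An elementary proof of the extremality of the Fourier transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Saucedo and Tikhonov proved that if the Fourier operator maps one rearrangement admissible space boundedly into another, then so does every operator $T$ of joint strong type $(1,\infty;2,2)$. We give a short constructive proof of their theorem for Fourier transforms, series and coefficients. It uses no factorization theory and no Hardy inequalities.

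The proof rests on a pointwise estimate: the symmetric rearrangement of $T(f)$ is dominated by a square function $(\sum_j|\wh{\varphi_j}|^2)^{1/2}$, where the $\varphi_j$ are non-negative and their sum does not exceed the symmetric rearrangement of $f$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
The Fourier transform
\[
\wh f(\xi)=\int_{\R^d}f(x)e^{-2\pi i\langle x,\xi\rangle}\,dx
\]
is the model example of an operator of \emph{joint strong type} $(1,\infty;2,2)$. By this we mean a sublinear operator $T$, defined on $L^1+L^2$, such that
\begin{equation}\label{eq:type}
\norm{T(f)}_\infty\le\norm{f}_1\qquad\text{and}\qquad\norm{T(f)}_2\le\norm{f}_2.
\end{equation}
(We always normalize $T$ so that both bounds hold with constant $1$.) The inequalities of Hausdorff--Young, Hardy--Littlewood and Pitt can all be deduced from \eqref{eq:type}, so they hold for every such $T$; see \cite{BH,JT}.

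\subsection{Statement of the problem}
The following question was raised and answered by Saucedo and Tikhonov \cite{ST}.

\begin{problemA}
Suppose that the Fourier operator is bounded between two rearrangement-invariant spaces, or that $\norm{u\wh f\,}_q\le C\norm{vf}_p$ with $u$ and $1/v$ radial and non-increasing. Must the same be true of every operator of joint strong type $(1,\infty;2,2)$?
\end{problemA}

Let us summarize what is known.

\noindent 1. Positive answers in special cases come from the theorem of de Leeuw, Katznelson and Kahane \cite{KKdL}, from the work of Benedetto and Heinig \cite{BH} for $p\le q$, and from that of Kerman, Rawat and Singh \cite{KRS} when the target is an interpolation space between $L^2$ and $L^\infty$. For certain weighted Lorentz spaces, results of this kind were obtained with explicit test functions by Sinnamon \cite{Sin} and by Rastegari and Sinnamon \cite{RS1}.

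\noindent 2. The difficult range is $q<2<p$. There the Hardy inequality which governs the case $p\le q$ no longer implies the Fourier inequality \cite{RS2}.

\noindent 3. The answer is positive in general, by \cite[Theorem 1.5]{ST}, which is restated below as Theorem \ref{th:main}. The proof in \cite{ST} is the only one we know of. It first derives two necessary conditions for weighted Fourier inequalities. One relies on the characterization of the discrete weighted Hardy inequality. The other is obtained non-constructively from Maurey's factorization theorem, Grothendieck's inequality for Banach lattices, and an extension of the latter to $L^q$ with $q<1$. The two conditions are then combined by sorting the scales into two classes and randomizing again.

In this note we replace all of these steps by one direct construction of test functions, adapted to the level sets of $T(f)$. The only results we quote are Khinchin's inequality and the Hardy--Littlewood rearrangement inequality.

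\subsection{Notation}
To treat transforms, coefficients and series together, we let $(\Omega,\wh\Omega)$ be one of the pairs $(\R^d,\R^d)$, $(\T,\Z)$, $(\Z,\T)$. In the last two cases $d=1$ and $\T=[-\frac12,\frac12)$. Each of these sets carries the Lebesgue or counting measure $\mu$, and for $f\in L^1(\Omega)$
\[
\wh f(\xi)=\int_\Omega f(x)e^{-2\pi i\langle x,\xi\rangle}\,d\mu(x),\qquad\xi\in\wh\Omega.
\]
The sign in the exponent plays no role. Operators $T$ take functions on $\Omega$ to functions on $\wh\Omega$. We write $|I|$ for the length of an interval $I$, and $a_+=\max(a,0)$. Dyadic cubes are the sets $2^j(n+[0,1)^d)$ with $j\in\Z$, $n\in\Z^d$.

The non-increasing rearrangement of $h$ is the function $h^*$ on $[0,\infty)$ determined by
\begin{equation}\label{eq:star}
h^*(t)>\lambda\iff t<\mu\{|h|>\lambda\},\qquad t,\lambda\ge0.
\end{equation}
The symmetric non-increasing rearrangement is $h^\circ(x)=h^*(\rho(x))$. Here $\rho(x)=\mu\{y:|y|<|x|\}$ on $\R^d$ and $\T$, while on $\Z$ the function $\rho$ takes the values $0,1,2,3,4,\dots$ at $0,1,-1,2,-2,\dots$ (see Remark \ref{rem:conv} for other conventions). In all cases
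\begin{equation}\label{eq:rho}
\big(|x|/\sqrt d\,\big)^d\le\rho(x)\le(2|x|)^d.
\end{equation}
The Hardy--Littlewood inequality \cite[Chapter 2, Theorem 2.2]{BS} reads
\begin{equation}\label{eq:HL}
\int|hF|\,d\mu\le\int_0^\infty h^*F^*=\int h^\circ F^\circ\,d\mu.
\end{equation}

\subsection{Main results}
The next two definitions are taken from \cite{ST}. Given a functional $\norm{\cdot}_X$ on measurable functions with values in $[0,\infty]$, we write $F\in X$ when $\norm{F}_X<\infty$, and we put
\[
\norm{h}_{X'}=\sup\Big\{\int|hF|\,d\mu:\norm{F}_X\le1\Big\},\qquad X''=(X')'.
\]

\begin{definition}
A functional $\norm{\cdot}_X$ is left-admissible if $\norm{F}_X=\norm{F}_{X''}$ for all $F\in X''$, and $\norm{h^\circ}_{X'}\le\norm{h}_{X'}$ for all $h\in X'$.
\end{definition}

\begin{definition}
A functional $\norm{\cdot}_Y$ is right-admissible if $\norm{mG}_Y\le\norm{m}_\infty\norm{G}_Y$ and $\norm{G^\circ}_Y\le\norm{G}_Y$ for all $G\in Y$ and $m\in L^\infty$.
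\end{definition}

Our goal is the following result.

\begin{theorem}[Saucedo--Tikhonov]\label{th:main}
Let $X$ be left-admissible on $\wh\Omega$, let $Y$ be right-admissible on $\Omega$, and let $0<\beta<\infty$. The two statements below are equivalent.
\begin{enumerate}[label=(\roman*)]
\item There is a constant $C_1$ such that, for all $f\in L^1$,
\[
\big\||\wh f\,|^\beta\big\|_X^{1/\beta}\le C_1\norm{f}_Y.
\]
\item There is a constant $C_2$ such that, for all $T$ of joint strong type $(1,\infty;2,2)$ and all $f\in L^1+L^2$,
\[
\big\||T(f)|^\beta\big\|_X^{1/\beta}\le C_2\norm{f}_Y.
\]
\end{enumerate}
The best constants are related by $C_1\le C_2\le K(d,\beta)\,C_1$.
\end{theorem}

In \cite{ST} the theorem is stated for $\beta\le1$; larger $\beta$ require no extra work here. We deduce it from an estimate which involves neither $X$, $Y$ nor $\beta$, and which seems to be new.

\begin{theorem}\label{th:point}
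Let $T$ be of joint strong type $(1,\infty;2,2)$ and let $f\in L^1+L^2$. Then there are non-negative functions $\varphi_1,\varphi_2,\ldots\in L^1(\Omega)$ such that
\[
\sum_j\varphi_j\le f^\circ\quad\text{on }\Omega
\qquad\text{and}\qquad
T(f)^\circ\le B_d\Big(\sum_j|\wh{\varphi_j}|^2\Big)^{1/2}\quad\text{on }\wh\Omega,
\]
where $B_d=128\,(12d)^d$.
\end{theorem}

The idea is easiest to see on the line. A non-negative function of mass $a$, supported in an interval of length $\ell$, has Fourier transform of size $a$ on an interval of length about $1/\ell$ around the origin. So the square function reaches the height $2^k$ there once we cut from $f^*$ pieces of length $\ell$ whose squared masses add up to $4^k$. This uses up about $4^k/\ell$ of the integral of $(f^*)^2$. The bounds \eqref{eq:type} guarantee that there is enough to serve all the level sets $\{|T(f)|>2^k\}$ at once.

\begin{remark}
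Several ingredients are borrowed. Random signs on localized pieces of a weight, the lower bound for the Fourier transform of such a piece near the origin, and the division of the mass at the points $s_k$ below all appear in \cite[Section 3]{ST}; see also \cite{AH}. The duality argument in Section \ref{sec:main} is the one in \cite[Section 4]{ST}. The lemmas of Section \ref{sec:aux} are classical. The new step is Lemma \ref{lem:intervals}, in particular the choice of the points $t_k$.
\end{remark}

\subsection{Structure of the article}
Section \ref{sec:aux} contains three standard lemmas. Theorem \ref{th:point} is proved in Section \ref{sec:point}, and Theorem \ref{th:main} in Section \ref{sec:main}. In Section \ref{sec:appl}, which is not needed for these proofs, we show that $K(d,\beta)$ can be chosen independent of $\beta$.

\section{Auxiliary results}\label{sec:aux}

\subsection{Splitting a function}
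If $f\in L^1+L^2$, then $\int_0^sf^*$ and $\int_s^\infty(f^*)^2$ are finite for every $s>0$. The next lemma is the splitting behind the rearrangement inequalities of Jodeit--Torchinsky \cite{JT} and Jurkat--Sampson \cite{JS}; compare \cite[Theorem 6.11]{Kol}.

\begin{lemma}\label{lem:split}
Let $T$ be of joint strong type $(1,\infty;2,2)$, $f\in L^1+L^2$ and $s>0$. Then
\[
\int_{\wh\Omega}\Big(|T(f)|-\int_0^sf^*\Big)_+^2\,d\mu\le\int_s^\infty(f^*)^2.
\]
\end{lemma}

\begin{proof}
Put $a=f^*(s)$. If $a=0$, then $\int_0^sf^*=\norm{f}_1$ and the left-hand side vanishes. If $a>0$, then $\mu\{|f|>a\}\le s\le\mu\{|f|\ge a\}<\infty$. Hence, for a suitable $\theta\in[0,1]$, the function $w=\one_{\{|f|>a\}}+\theta\one_{\{|f|=a\}}$ has integral $s$. Since $|f|$ and $f^*$ are equimeasurable,
\[
\norm{wf}_1=\int_0^sf^*,\qquad
\norm{(1-w)f}_2^2\le\int_\Omega(1-w)|f|^2\,d\mu=\int_s^\infty(f^*)^2.
\]
By sublinearity and the first bound in \eqref{eq:type}, $|T(f)|-\norm{wf}_1\le|T((1-w)f)|$ almost everywhere. Now apply the second bound.
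\end{proof}

\subsection{Interlacing of digits}
To pass from intervals to cubes we use the correspondence that underlies Lebesgue's space-filling curve \cite[Chapter 5]{Sag}. For $d=1$ it is the identity.

\begin{lemma}\label{lem:digits}
There is a measure-preserving map $\tau:[0,\infty)^d\to[0,\infty)$ such that
\begin{enumerate}[label=(\roman*)]
\item $\tau(x)\ge\big(|x|/(2\sqrt d\,)\big)^d$ for all $x$;
\item for every bounded interval $I=[a,b)$, the set $\tau^{-1}(I)$ is covered by two dyadic cubes of sidelength at most $2|I|^{1/d}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $x_i=\sum_{j\in\Z}x_{ij}2^j$ in binary, avoiding expansions that end in an infinite string of ones, and set
\[
\tau(x)=\sum_{j\in\Z}\sum_{i=1}^dx_{ij}\,2^{jd+i-1}.
\]
This is a binary expansion of the same kind. Let $D=[n2^{jd},(n+1)2^{jd})$ with integers $n\ge0$ and $j$. The condition $\tau(x)\in D$ prescribes the digits of $\tau(x)$ in the positions $\ge jd$, that is, the digits of every $x_i$ in the positions $\ge j$. Thus $\tau^{-1}(D)$ is a dyadic cube of sidelength $2^j$ and volume $|D|$. The intervals $D$ are pairwise nested or disjoint and generate the Borel sets, so $\tau$ preserves measure.

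If $2^j\le\max_ix_i<2^{j+1}$, then $\tau(x)\ge2^{jd}$ and $|x|\le2^{j+1}\sqrt d$, which gives (i). For (ii), choose $j$ with $2^{(j-1)d}<|I|\le2^{jd}$ and cover $I$ by two intervals $D$ of length $2^{jd}$.
\end{proof}

\subsection{Khinchin's inequality}

\begin{lemma}[{\cite[Chapter V, \S8]{Zyg}}]\label{lem:khin}
Let $\varepsilon_1,\varepsilon_2,\dots$ be independent random signs, each equal to $\pm1$ with probability $\frac12$. For every $0<\beta<\infty$ there is a constant $K_\beta$ such that, for all $N$ and all $a_1,\dots,a_N\in\mathbb{C}$,
\begin{equation}\label{eq:khin}
\Big(\sum_{j=1}^N|a_j|^2\Big)^{\beta/2}\le K_\beta^\beta\;\E\Big|\sum_{j=1}^N\varepsilon_ja_j\Big|^\beta.
\end{equation}
\end{lemma}

\section{Pointwise estimates for operators of joint strong type}\label{sec:point}

Throughout this section $T$ and $f$ are as in Theorem \ref{th:point}, and we write
\[
F=|T(f)|,\qquad g=f^*.
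\]
We first cut $g$ into pieces on the half-line and then move these pieces to $\Omega$.

\subsection{A family of intervals}

\begin{lemma}\label{lem:intervals}
There is an at most countable family $\I$ of bounded intervals $[a,b)\subset(0,\infty)$, covering no point more than twice, such that
\begin{equation}\label{eq:intervals}
F^*(y)\le16\,\Bigg(\sum_{I\in\I,\ y|I|\le1}\Big(\int_Ig\Big)^2\Bigg)^{1/2}\qquad\text{for all }y\ge0.
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1.} For each $k\in\Z$ with $2^k<\norm{F}_\infty$, choose $0<s_k\le t_k<\infty$ so that
\[
\int_0^{s_k}g=2^k,\qquad\int_{t_k}^\infty g^2=\int_{\wh\Omega}(F-2^k)_+^2\,d\mu.
\]
The point $s_k$ exists because $\norm{F}_\infty\le\int_0^\infty g$. The point $t_k$ exists because the last integral in the display is positive and, by Lemma \ref{lem:split}, does not exceed $\int_{s_k}^\infty g^2<\infty$. Both sequences increase with $k$.

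\textbf{Step 2.} For each $k$ with $2^{k+1}<\norm{F}_\infty$, set
\[
\ell_k=\frac{1}{\mu\{F>2^{k+1}\}}\in(0,\infty).
\]
We find a finite family $\I_k$ of disjoint intervals of length at most $\ell_k$ such that
\begin{equation}\label{eq:level}
\sum_{I\in\I_k}\Big(\int_Ig\Big)^2\ge4^{k-2}.
\end{equation}

If $\ell_k\ge s_{k-1}$, we take the single interval $[s_{k-2},s_{k-1})$, on which $g$ has integral $2^{k-2}$.

If $\ell_k<s_{k-1}$, we take as many consecutive intervals of length $\ell_k$ as fit into $[t_k,t_{k+1})$, namely
\[
I_j=[t_k+(j-1)\ell_k,\ t_k+j\ell_k),\qquad1\le j\le n:=\lfloor(t_{k+1}-t_k)/\ell_k\rfloor.
\]
The function $(F-2^k)_+^2-(F-2^{k+1})_+^2$ is non-negative, and it is at least $4^k$ on $\{F>2^{k+1}\}$. Its integral equals $\int_{t_k}^{t_{k+1}}g^2$. Therefore, since $g$ is non-increasing,
\[
4^k\le\ell_k\int_{t_k}^{t_{k+1}}g^2
\le\sum_{j=0}^n\big(\ell_k\,g(t_k+j\ell_k)\big)^2
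\le\big(\ell_k\,g(t_k)\big)^2+\sum_{j=1}^n\Big(\int_{I_j}g\Big)^2.
\]
As $\ell_k\,g(t_k)\le s_{k-1}\,g(s_{k-1})\le2^{k-1}$, the last sum is at least $4^k-4^{k-1}$, and \eqref{eq:level} follows.

\textbf{Step 3.} Let $\I=\bigcup_k\I_k$. The intervals produced by the first case are pairwise disjoint, and so are those produced by the second. Hence no point is covered more than twice. If $2^{k+1}<F^*(y)$, then $y\ell_k<1$ by \eqref{eq:star}, so \eqref{eq:level} shows that the right-hand side of \eqref{eq:intervals} is at least $2^{k+2}$. Taking the supremum over such $k$ gives \eqref{eq:intervals}.
\end{proof}

\subsection{The test functions}

\begin{proof}[Proof of Theorem \ref{th:point}]
Let $\I$ be the family from Lemma \ref{lem:intervals} and put $A=(12d)^d$. It suffices to construct non-negative functions $\varphi_I\in L^1(\Omega)$, $I\in\I$, such that
\begin{enumerate}[label=(\alph*)]
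\item $\sum_{I}\varphi_I\le f^\circ$;
\item $\int_\Omega\varphi_I\,d\mu\ge\frac1{4A}\int_Ig$;
\item $\varphi_I$ vanishes outside a set of diameter at most $|I|^{1/d}/(6\sqrt d\,)$.
\end{enumerate}
Indeed, suppose that $\rho(\xi)|I|\le1$. Then $|\xi|\le\sqrt d\,|I|^{-1/d}$ by \eqref{eq:rho}, so $|\langle x-x_0,\xi\rangle|\le\frac16$ for any two points $x,x_0$ of the set in (c). Consequently,
\[
|\wh{\varphi_I}(\xi)|\ge\int_\Omega\varphi_I(x)\cos\big(2\pi\langle x-x_0,\xi\rangle\big)\,d\mu(x)
\ge\frac12\int_\Omega\varphi_I\,d\mu\ge\frac1{8A}\int_Ig.
\]
Now \eqref{eq:intervals} with $y=\rho(\xi)$ yields $F^\circ(\xi)\le128A\,(\sum_I|\wh{\varphi_I}(\xi)|^2)^{1/2}$, as required.

\textbf{The case $\Omega=\R^d$.} Define $\psi_I(x)=(g\one_I)(A\tau(x))$ on $[0,\infty)^d$ and $\psi_I=0$ elsewhere. By Lemma \ref{lem:digits}, $\psi_I$ has integral $\frac1A\int_Ig$ and vanishes outside two dyadic cubes of sidelength at most $2(|I|/A)^{1/d}=|I|^{1/d}/(6d)$. Let $Q_I$ be one of them that carries at least half of the integral, and set
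\begin{equation}\label{eq:phi}
\varphi_I=\tfrac12\,\psi_I\one_{Q_I}.
\end{equation}
Then (b) and (c) hold. By Lemma \ref{lem:digits}(i) and \eqref{eq:rho}, $A\tau(x)\ge\rho(x)$. Since $\I$ covers no point more than twice, $\sum_I\varphi_I(x)\le g(A\tau(x))\le g(\rho(x))$ on $[0,\infty)^d$, which is (a).

\textbf{The case $\Omega=\T$.} Use \eqref{eq:phi} with $d=1$. Now $g=0$ on $[1,\infty)$, so every $\varphi_I$ vanishes outside $[0,\frac1{12})\subset\T$, and (a)--(c) hold as before.

\textbf{The case $\Omega=\Z$.} Use \eqref{eq:phi} with $d=1$, and replace each $\varphi_I$ by the sequence $n\mapsto\int_n^{n+1}\varphi_I$. This preserves (b). It also preserves (c), because the dyadic interval $Q_I$ either lies in one interval $[n,n+1)$ or is a union of such intervals. Finally, the sum of these sequences is $0$ for $n<0$ and at most $g(12n)\le g(\rho(n))$ for $n\ge0$, which is (a).
\end{proof}

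\section{Proof of Theorem \ref{th:main}}\label{sec:main}

The Fourier operator satisfies \eqref{eq:type}, so (ii) implies (i) with $C_1\le C_2$.

\begin{proof}[Proof of $(i)\implies(ii)$]
Fix $T$ and $f\in L^1+L^2$ with $\norm{f}_Y<\infty$. Let $M>C_1\norm{f}_Y$, and let $h$ satisfy $\norm{h}_{X'}\le1$.

If $\varphi\in L^1$ and $|\varphi|\le f^\circ$, then $\norm{\varphi/M}_Y\le\norm{f}_Y/M$ by right-admissibility. Hence (i) gives $\big\||\wh\varphi/M|^\beta\big\|_X\le1$. Since $\norm{h^\circ}_{X'}\le1$ by left-admissibility, we obtain
\begin{equation}\label{eq:test}
\int_{\wh\Omega}h^\circ|\wh\varphi|^\beta\,d\mu\le M^\beta.
\end{equation}
In particular, \eqref{eq:test} holds for $\varphi=\sum_{j\le N}\varepsilon_j\varphi_j$, where the $\varphi_j$ are given by Theorem \ref{th:point} and $|\varepsilon_j|\le1$. Using in turn \eqref{eq:HL}, Theorem \ref{th:point} with monotone convergence, \eqref{eq:khin} and \eqref{eq:test}, we get
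\begin{align*}
\int_{\wh\Omega}|h|\,|T(f)|^\beta\,d\mu
&\le\int_{\wh\Omega}h^\circ\,\big(T(f)^\circ\big)^\beta\,d\mu\\
&\le B_d^\beta\,\sup_N\int_{\wh\Omega}h^\circ\Big(\sum_{j\le N}|\wh{\varphi_j}|^2\Big)^{\beta/2}d\mu\\
&\le(B_dK_\beta)^\beta\,\sup_N\,\E\int_{\wh\Omega}h^\circ\Big|\sum_{j\le N}\varepsilon_j\wh{\varphi_j}\Big|^\beta d\mu
\le(B_dK_\beta M)^\beta.
\end{align*}
Taking the supremum over $h$, we see that $|T(f)|^\beta\in X''$. Thus, by left-admissibility,
\[
\big\||T(f)|^\beta\big\|_X^{1/\beta}=\big\||T(f)|^\beta\big\|_{X''}^{1/\beta}\le B_dK_\beta M.
\]
Letting $M$ decrease to $C_1\norm{f}_Y$ proves (ii) with $C_2\le B_dK_\beta\,C_1$.
\end{proof}

\begin{remark}\label{rem:conv}
Our conventions differ from those of \cite{ST} in two inessential ways.
\begin{enumerate}[label=(\roman*)]
\item In \cite{ST} the unit ball of $\R^d$ has measure $1$. This changes the constants only by factors depending on $d$.
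\item In \cite{ST} a sequence $h$ is rearranged as a step function. The result is at least $h^*(2|n|)$ on $(n-\frac12,n+\frac12)$, and the proof works for any convention on $\Z$ with $h^\circ(n)\ge h^*(2|n|)$. For $\Omega=\Z$, property (a) holds because $g(12n)\le g(2n)$. For $\wh\Omega=\Z$, we use $T(f)^*(2n)\le T(f)^*(\rho(n))$ and begin the chain above with
\[
\sum_{n\in\Z}|h(n)|\,|T(f)(n)|^\beta\le2\sum_{n\ge0}h^*(2n)\,\big(T(f)^*(2n)\big)^\beta,
\]
which costs a factor $2^{1/\beta}$ in $C_2$.
\end{enumerate}
\end{remark}

\section{Applications: a constant independent of \texorpdfstring{$\beta$}{beta}}\label{sec:appl}

We keep the conventions of the introduction. The constant in Section \ref{sec:main} depends on $\beta$ only through \eqref{eq:khin}, and the signs may be replaced there by any random variables with $|\varepsilon_j|\le1$ that satisfy \eqref{eq:khin}. For suitable continuous distributions, $K_\beta$ is known to stay bounded as $\beta\to0$; see Ullrich \cite{Ull} and Lata{\l}a \cite{Lat}. We include a proof of the case we need.

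\begin{corollary}
For all $0<\beta<\infty$, the best constants in Theorem \ref{th:main} satisfy $C_1\le C_2\le14B_d\,C_1$.
\end{corollary}

\begin{proof}
Let the $\varepsilon_j$ be independent with density $(1-|t|)_+$. We show that \eqref{eq:khin} holds with $K_\beta=14$.

First note that $(\sin u/u)^2\le(1+u^2/3)^{-1}$ for all real $u$. For $u^2\ge\frac32$ this follows from $|\sin u|\le1$, and for $|u|\le\pi$ Euler's product gives $(\sin u/u)^2\le e^{-u^2/3}$. Now let the $a_j$ be real with $\sum a_j^2=1$, and put $S=\sum\varepsilon_ja_j$. Then
\[
0\le\E\,e^{itS}=\prod_j\Big(\frac{\sin(a_jt/2)}{a_jt/2}\Big)^2\le\prod_j\frac1{1+a_j^2t^2/12}\le\frac1{1+t^2/12}.
\]
By Fourier inversion, $S$ has a density bounded by $\sqrt3$. Hence $\mathbb{P}(|S|\le\lambda)\le2\sqrt3\,\lambda$ for all $\lambda>0$, and
\[
\E|S|^\beta\ge\int_0^1\Big(\frac t{2\sqrt3}\Big)^\beta dt=\frac{(2\sqrt3)^{-\beta}}{1+\beta}\ge(2\sqrt3\,e)^{-\beta}.
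\]
For complex $a_j$ we pass to the real or the imaginary parts and lose a factor $\sqrt2$. Since $2\sqrt6\,e<14$, the claim follows.
\end{proof}

\end{document}
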